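\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\GG}{\mathsf{G}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Resonances of a double line singular interaction
beyond the Fermi golden rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

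\begin{abstract}
\noindent We study a Schr\"odinger operator in the plane with a delta
interaction of variable strength on two parallel lines. Kondej and
Krej\v{c}i\v{r}\'{\i}k computed, to second order, how an embedded
eigenvalue moves when the interaction on one line is perturbed. Their
formula yields a resonance only if the golden rule coefficient is
non-zero. We prove that every non-zero, continuous, exponentially decaying
perturbation of one sign turns every embedded eigenvalue away from the
thresholds into resonances, whatever its multiplicity and with no
condition on that coefficient. The width can nevertheless be of any even
order in the coupling constant. The sign condition cannot be dropped: we
construct symmetry-breaking perturbations which leave a simple embedded
eigenvalue unchanged for all values of the coupling constant.
\end{abstract}

\section{Introduction}

Delta interactions carried by curves are standard models of leaky quantum
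wires \cite{AGHH,Ex}. One of the simplest such systems in which a symmetry
can hide an eigenvalue in the continuous spectrum consists of two parallel
lines $\Sigma_\pm:=\R\times\{\pm a\}$. Its Hamiltonian in $L^2(\R^2)$ is
\[
 H_V\equiv H_{V_+,V_-}
 =-\Delta+(V_+-\alpha)\,\delta_{\Sigma_+}+(V_--\alpha)\,\delta_{\Sigma_-},
 \qquad \alpha,a>0 .
\]
All potentials in this paper belong to the space $\cV$ of real functions
with $\|W\|_\cV:=\|\e^{c|x|}W\|_{L^\infty(\R)}<\infty$, where $c>0$ is
arbitrary and fixed.

The transverse operator $-\partial_2^2-\alpha\delta_a-\alpha\delta_{-a}$
has an even ground state $\phi_0$ with energy $\xi_0<0$. If $\alpha a>1$,
it has exactly one more bound state $\phi_1$, which is odd, with energy
$\xi_1\in(\xi_0,0)$; otherwise $\xi_1$ is to be omitted below. One has
$\sigma_{\rm ess}(H_V)=[\xi_0,\infty)$; see
\cite[Lem.~2.3, Thm.~3.1]{KK}. We put
\[
 \cJ:=(\xi_0,0)\setminus\{\xi_1\},\qquad
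 \mu_0:=\xi_1\ \text{ if }\alpha a>1,\qquad
 \mu_0:=0\ \text{ if }\alpha a\le1 .
\]

The model is due to Kondej and Krej\v{c}i\v{r}\'{\i}k \cite{KK}. They found
embedded eigenvalues in the mirror-symmetric case $V_+=V_-=V_0$, and broke
the symmetry by a ``perturbant'' $V_p$ on one line,
\[
 H(\epsilon):=H_{V_++\epsilon V_p,\,V_-}.
\]
Their main result \cite[Thm.~6.5]{KK} treats a simple eigenvalue
$\nu\in(\xi_0,\mu_0)$ with normalized eigenfunction $\omega$. It gives a
pole of the continued resolvent at
\begin{equation}\label{KKexp}
 z(\epsilon)=\nu+\epsilon\int_{\Sigma_+}V_p|\omega|^2
 +\epsilon^2(\Gamma_r+i\Gamma_i)+O(\epsilon^3),\qquad \Gamma_i\le0 .
\end{equation}
This shows that the pole leaves the real axis only when $\Gamma_i<0$. The
strict inequality is announced in the introduction of \cite{KK}, but it is
not proved there, and we shall see that it can fail. The question remains
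whether \emph{every non-zero perturbant turns the eigenvalue into a
resonance}.

Perturbation theory of embedded eigenvalues goes back to \cite{Ho,Si}. For
waveguides see \cite{APV}, and for later relatives of \eqref{KKexp} in
other geometries see \cite{KL,KS}. When the golden rule coefficient
vanishes one can compute further terms \cite{CJN}; widths of order four and
six appear in the formal expansions of \cite{YL}. Agmon, Herbst and Maad
Sasane \cite{AHM} showed, under a non-degeneracy hypothesis, that the
perturbations which preserve a simple embedded eigenvalue form a manifold
of finite codimension. Nazarov \cite{Na} constructed such perturbations for
waveguides by fine tuning. These local results do not decide whether the
manifold can contain a straight line, which is our question. The work
closest in spirit to ours is that of Hillairet and Judge \cite{HJ}, who
exclude embedded eigenvalues of generic hyperbolic triangles by following
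an analytic branch into a singular limit. We adopt that strategy, with a
different limit and a different analysis of it.

Our results are the following.
\medskip\\
$\bullet$ \emph{Perturbants of one sign} (Theorem~\ref{Thm.main}). Let
$V_p\ne0$ be continuous and of one sign. Then every eigenvalue $\nu\in\cJ$
of $H_V$, of any multiplicity, turns entirely into resonances for all small
$\epsilon\neq0$. Nothing is assumed about $\Gamma_i$, and $V$ need not be
symmetric. Consequently, $H(\epsilon)$ has no embedded eigenvalue at all,
except for countably many $\epsilon\in\R$ (Corollary~\ref{Cor.count}).
\medskip\\
$\bullet$ \emph{The width} (Theorems~\ref{Thm.width} and~\ref{Thm.orders}).
For every simple eigenvalue in $\cJ$ of every mirror-symmetric system, and
every $n\ge1$, there is a non-negative $V_p\in C_0^\infty(\R)$ with
$\Im z(\epsilon)\sim-\gamma\epsilon^{2n}$, $\gamma>0$. Thus the previous
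result cannot be obtained at any fixed order of perturbation theory.
\medskip\\
$\bullet$ \emph{Sign-changing perturbants} (Theorem~\ref{Thm.counter}). For
all $\alpha,a>0$ and $\nu\in(\xi_0,\mu_0)$ there are compactly supported
$V_0$ and $V_p\ne0$, with $V_p$ continuous, such that $\nu$ is a simple
eigenvalue of $H_{V_0,V_0}$ and an eigenvalue of $H(\epsilon)$ for
\emph{every} $\epsilon\in\R$. The answer to the question above is therefore
negative without the sign condition.
\medskip

One case is left open: we do not know whether Theorem~\ref{Thm.main} holds
for discontinuous perturbants of one sign.

As for notation, $\cH:=L^2(\R;\C^2)$ and $w(x):=\e^{-c|x|/2}$. The traces
on $\Sigma_\pm$ form the operator $I=(I_+,I_-):W^{1,2}(\R^2)\to\cH$. We
identify $V$ with $\operatorname{diag}(V_+,V_-)$, and we write $V+W$ for
$(V_++W,V_-)$ when $W\in\cV$. The upper half-plane is $\C_+$. The letter
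$C$ denotes positive constants.

\section{The Hamiltonian and its resolvent}

\subsection{The unperturbed Green function}

As in \cite{KK}, $H_V$ is the operator of the closed form
$\|\nabla\psi\|^2+(I\psi,(V-\alpha)I\psi)$ on $W^{1,2}(\R^2)$. The operator
$H_0$, with $V=0$, is translation invariant in $x_1$ and has no
eigenvalues. For $z\notin[\xi_0,\infty)$ put $G(z):=I(H_0-z)^{-1}I^*$. On
pairs $(f,(-1)^jf)$, $j=0,1$, it acts as convolution with a kernel
$G_j(z;x)$ whose Fourier transform is
\begin{equation}\label{symbol}
 \frac1{\mm_j(q)-\alpha}=\int\frac{\D\rho_j(\xi)}{\xi+q^2},\qquad
 \mm_j(q):=\frac{2q}{1+(-1)^j\e^{-2aq}},\quad q:=\sqrt{p^2-z}.
\end{equation}
The diagonal and off-diagonal entries of $G$ are
$G_{++}=\frac12(G_0+G_1)$ and $G_{+-}=\frac12(G_0-G_1)$. The measure
$\rho_j$ consists of an atom $2\phi_j(a)^2>0$ at $\xi_j$ and of a density
on $(0,\infty)$. At $\xi=t^2$ the two densities are
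\[
 \frac{t/\pi}{t^2+(t\tan at+\alpha)^2},\qquad
 \frac{t/\pi}{t^2+(t\cot at-\alpha)^2}.
\]
They are positive almost everywhere and at most $1/(\pi t)$, and their sum
is asymptotic to $1/(\pi t)$ as $t\to\infty$. Taking square roots in $\C_+$
and writing $k_j:=\sqrt{z-\xi_j}$, we have
\begin{equation}\label{kernel}
 G_j(z;x)=\int\frac{i\,\e^{i\sqrt{z-\xi}\,|x|}}{2\sqrt{z-\xi}}\,\D\rho_j(\xi).
\end{equation}
Since $\Im\sqrt{z-\xi}$ increases with $\xi$, it follows that, locally
uniformly in $z$,
\begin{equation}\label{Gbound}
 |G_j(z;x)|\le C\big(1+\log_+|x|^{-1}\big)\,\e^{-|x|\Im k_0}.
\end{equation}
After the atom is removed, the symbol \eqref{symbol} equals
$\frac12(1+p^2)^{-1/2}+\mathrm{const}\,(1+p^2)^{-1}+O((1+|p|)^{-3})$. Hence
\begin{equation}\label{local}
 G_j(z;x)=-\frac1{2\pi}\log|x|+r_j(z;x),
\end{equation}
where $r_j$ is even and locally Lipschitz in $x$, and $\partial_x^2r_j$ is
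a locally finite measure.

\subsection{The second sheet}

Fix $\nu\in\cJ$. We call the index $j$ \emph{open} if $\xi_j<\nu$, and
denote by $d\in\{2,4\}$ twice the number of open indices. In
\eqref{kernel} only the open atoms are singular near $z=\nu$, and their
contributions continue analytically together with $k_j$. So $K(z):=wG(z)w$
continues from $\C_+$ to a small disc $\mathbb D$ centred at $\nu$, as an
analytic family of Hilbert--Schmidt operators, and \eqref{local} persists.
Values at real points always refer to this continuation. For real
$\lambda\in\mathbb D$,
\begin{equation}\label{ImK}
 \Im K(\lambda)=B(\lambda)B(\lambda)^*,
\end{equation}
where the columns of the injective map $B:\C^d\to\cH$ are the functions
$w\cos k_jx$ and $w\sin k_jx$ multiplied by
$(2k_j)^{-1/2}(\phi_j(a),\phi_j(-a))$, with $j$ open.

With $v:=w^{-2}V$, the resolvent identity gives
\[
 T_V(z):=wI(H_V-z)^{-1}I^*w=K(z)\big(1+vK(z)\big)^{-1}.
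\]
By the analytic Fredholm theorem $T_V$ is meromorphic in $\mathbb D$, with
residues of finite rank. Its poles are the points where $1+vK$ has a
kernel. As in \cite{KK}, the poles with $\Im z<0$ are called
\emph{resonances}. There are no poles in $\C_+$.

By the spectral theorem, $-i\eta\,T_V(\lambda+i\eta)$ tends weakly to
$wIP_\lambda I^*w$ as $\eta\downarrow0$, where $P_\lambda$ is the
projection onto $\ker(H_V-\lambda)$. Moreover $I$ is injective on this
kernel, because $H_0$ has no eigenvalues. Thus \emph{the real poles are
simple and are exactly the eigenvalues of $H_V$}. If $\nu$ is an eigenvalue
with real orthonormal eigenfunctions $\omega_1,\dots,\omega_m$, then after
shrinking $\mathbb D$,
\[
 T_V(z)=\frac{\Omega\Omega^*}{\nu-z}+A(z),
\]
where $A$ is analytic and the injective map $\Omega:\C^m\to\cH$ has the
columns $wI\omega_i$.

For small $W\in\cV$ define
\[
 b:=\operatorname{diag}(w^{-2}W,0),\qquad
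 M(z,W):=\Omega^*\big(1+bA(z)\big)^{-1}b\,\Omega .
\]

\begin{proposition}\label{Prop.poles}
For small $W$, the poles of $T_{V+W}$ in $\mathbb D$ are the zeros of
$\det(\nu-z+M(z,W))$. There are $m$ of them, counted as zeros. For
$W=\epsilon V_p$ each has the form $\nu+\epsilon\lambda+O(\epsilon^2)$,
where $\lambda$ is an eigenvalue of the matrix
$\big(\int_{\Sigma_+}V_p\,\omega_i\omega_j\big)_{i,j}$.
\end{proposition}
\begin{proof}
From $T_{V+W}=T_V(1+bT_V)^{-1}$ we obtain
\[
 T_{V+W}=A(1+bA)^{-1}
 +(1+Ab)^{-1}\Omega\,(\nu-z+M)^{-1}\,\Omega^*(1+bA)^{-1}.
\]
This gives the first claim, since $\Omega$ is injective. The second follows
from Rouch\'e's theorem. For the third, $M$ equals $\epsilon$ times the
stated Hermitian matrix, up to $O(\epsilon^2)$.
\end{proof}

For $m=1$, one more term of the expansion of $M$ reproduces \eqref{KKexp}.

\section{The point spectrum}

We collect three facts about eigenfunctions.

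\begin{lemma}[Absence of radiation]\label{Lem.rad}
Let $\lambda\in\cJ$ and $w^{-1}h\in\cH$. The equation
$(H_0-\lambda)\psi=I^*h$ has a solution $\psi\in W^{1,2}(\R^2)$ if and only
if
\begin{equation}\label{norad}
 \int_\R\e^{\pm ik_jx}\big(h_++(-1)^jh_-\big)\,\D x=0
 \qquad\text{for all open }j .
\end{equation}
In that case $I\psi=G(\lambda)h=(\Re G(\lambda))h$.
\end{lemma}
\begin{proof}
Take the Fourier transform in $x_1$. The component of $\hat\psi(p,\cdot)$
along $\phi_j$ must be
$\phi_j(a)(\hat h_++(-1)^j\hat h_-)/(p^2-k_j^2)$, and the numerator is
smooth. For open $j$, this is square integrable exactly when \eqref{norad}
holds. On the remaining transverse subspace the equation is coercive. The
last equality follows from \eqref{ImK}.
\end{proof}

An eigenfunction of $H_V$ is such a solution with $h=-VI\psi\ne0$. Its
traces are bounded and continuous.

\begin{lemma}\label{Lem.ucp}
$H_V$ has no positive eigenvalues. The trace $I_+\psi$ of an eigenfunction
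does not vanish on any interval.
\end{lemma}
\begin{proof}
Let $H_V\psi=\lambda\psi$ with $\lambda>0$. For almost every $p$ with
$p^2<\lambda$, square integrability forces $\hat\psi(p,x_2)=0$ for
$|x_2|\ge a$. Then $\hat\psi(p,\cdot)=0$, unless $2a\sqrt{\lambda-p^2}$ is
a multiple of $\pi$. So the analytic function $\hat h$ vanishes on an
interval. Hence $h=0$ and $\psi=0$.

Now let $\lambda$ be any eigenvalue, and let $I_+\psi=0$ on an interval.
Then $\psi$ solves $-\Delta\psi=\lambda\psi$ across the corresponding
segment, and $\psi(x_1,a+s)+\psi(x_1,a-s)$ has zero Cauchy data there. By
analyticity this sum vanishes in the strip $0<s<2a$, so $I_+\psi\equiv0$.
The Dirichlet Laplacian of a half-plane has no eigenvalues. Therefore
$\psi=0$ for $x_2>a$, and by analyticity for $x_2>-a$. The same reason then
gives $\psi=0$ for $x_2<-a$.
\end{proof}

\begin{lemma}[Tails]\label{Lem.tail}
Let $V_+=V_-=V_0$. Let $\omega$ be a real eigenfunction with eigenvalue
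$\nu\in\cJ$ which is even or odd in $x_2$. Then $u:=I_+\omega$ has no zeros
outside a bounded interval.
\end{lemma}
\begin{proof}
We consider $x\to+\infty$; the other end is the same. We have $u=G_j*h$
with $h=-V_0u\neq0$. Apart from a possible open atom,
$G_j(x)=\int\e^{-s|x|}\,\D\varrho(s)$. Here $\varrho\ge0$, and the support
of $\varrho$ is $[\sqrt{-\nu},\infty)$ together with at most one smaller
positive point.

Suppose that $h=O(\e^{-\beta x})$ for some $\beta\ge c$, as is true for
$\beta=c$. Then $\tilde h(s):=\int\e^{sy}h(y)\,\D y$ is analytic on
$(0,\beta)$ and has isolated zeros. Put $\beta':=\beta-c/2$. By
\eqref{norad} the contribution of an open atom involves only $h(y)$ with
$y>x$, so
\[
 u(x)=\int_{(0,\beta')}\e^{-sx}\,\tilde h(s)\,\D\varrho(s)+O(\e^{-\beta'x}).
\]
If $\tilde h\,\D\varrho$ vanishes on $(0,\beta')$, we may replace $\beta$
by $\beta+c/2$ and repeat. This stops at the latest when
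$\beta'>\sqrt{-\nu}$. At that point $\tilde h\,\D\varrho$ is non-zero on
$(0,\beta')$ and has one sign near the bottom of its support. That part of
the integral dominates all the other terms as $x\to+\infty$.
\end{proof}

\section{Resonances induced by a perturbant of one sign}

\begin{theorem}[Resonances]\label{Thm.main}
Let $V_\pm,V_p\in\cV$, where $V_p$ is continuous, not identically zero, and
does not change sign. Let $\nu\in\cJ$ be an eigenvalue of $H_V$ of
multiplicity $m$. Then for all sufficiently small real $\epsilon\ne0$, all
$m$ poles of $T_{V+\epsilon V_p}$ near $\nu$ lie in the open lower
half-plane. In particular, $H(\epsilon)$ has no eigenvalue near $\nu$.
\end{theorem}

We may assume $V_p\ge0$. The proof has two parts. An eigenvalue that
survived would generate an analytic branch of bound states, running to
$\epsilon=-\infty$, whose leading asymptotic coefficient at $x=+\infty$
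vanishes. We first show that such states do not exist at strong coupling.

\subsection{The strong coupling regime}

\begin{proposition}\label{Prop.strong}
Let $N>0$. The following holds for all sufficiently large $\kappa$. Let
$z=\xi_0-\kappa^2$ and $-2N\kappa\le\epsilon<0$, and let
$u=O(\e^{-\kappa|x|})$ be a non-zero solution of
\[
 u=G(z)h,\qquad h=-(V+\epsilon V_p)u .
\]
Then $\int\e^{\kappa x}(h_++h_-)\,\D x\ne0$.
\end{proposition}
\begin{proof}
It suffices to consider real $u$, along an arbitrary sequence
$\kappa\to\infty$; we pass to subsequences freely. All terms $o(1)$ are
uniform in the spatial variables.

\smallskip\noindent\emph{Step 1: a scalar equation with a positive kernel.}
Let $\rho:=\frac12(\rho_0+\rho_1)$ and $t:=(\xi-\xi_0)/\kappa^2$. By
\eqref{kernel},
\[
 \kk_\kappa(s):=2\e^{|s|}G_{++}(z;s/\kappa)
 =\int\frac{\e^{-(\sqrt{1+t}-1)|s|}}{\kappa\sqrt{1+t}}\,\D\rho(\xi).
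\]
This function decreases in $|s|$. The measure $\rho$ has an atom at
$\xi_0$, and its density is asymptotic to $1/(2\pi\sqrt\xi)$. In
particular $\rho([\xi_0,\xi_0+\tau])\asymp1+\sqrt\tau$. Since the integrand
decreases in $\xi$, we get
\begin{equation}\label{kest}
 \kk_\kappa\asymp\kappa^{-1}+\kk,\qquad
 \kk_\kappa(s)\to\kk(s):=\pi^{-1}\e^{|s|}K_0(|s|)\quad(s\ne0),
\end{equation}
where $K_0$ is the Macdonald function. Note that $\kk(s)\le C|s|^{-1/2}$,
$\kk(s/2)\le C\kk(s)$ and $\int_0^\infty\kk=\infty$.

One of $|x-y|$ and $|y-x'|$ is at least $|x-x'|/2$. Hence
\[
 G_{++}(x-y)\,G_{++}(y-x')\le C\,G_{++}(x-x')
 \big[\kk_\kappa(\kappa(x-y))+\kk_\kappa(\kappa(y-x'))\big].
\]
Also $|G_{+-}|\le G_{++}$ and
$\sup_x\int\kk_\kappa(\kappa(x-y))|V(y)|\,\D y=O(\kappa^{-1/2})$. The
Neumann series therefore shows that the $++$ entry of
$G_V:=I(H_V-z)^{-1}I^*$ has the kernel $(1+o(1))G_{++}(x-x')$. It also
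shows that $VG$ has norm $o(1)$ in $L^1(\e^{\kappa x}\D x)$.

Now $u=|\epsilon|\,G_V(V_pu_+,0)$ and
$h=|\epsilon|(1+VG)^{-1}(V_pu_+,0)$. Put
\[
 f(s):=u_+(s/\kappa),\qquad
 P(s):=\frac{|\epsilon|}{2\kappa}V_p(s/\kappa)\le NV_p(s/\kappa).
\]
Then $f\ne0$, and
\begin{gather}
 f(s)=\int\GG(s,s')P(s')f(s')\,\D s',\qquad
 \GG(s,s')=(1+o(1))\,\e^{-|s-s'|}\kk_\kappa(s-s'),\label{scalar}\\
 \int\e^{\kappa x}(h_++h_-)\,\D x=2\int(1+o(1))\,\e^sP(s)f(s)\,\D s .
 \label{ampl}
\end{gather}
By \eqref{kest} and $\int_\R K_0(|s|)\,\D s=\pi$, we have
$\int\GG(s,s')\,\D s'=1+o(1)$.

\smallskip\noindent\emph{Step 2: a weighted maximum.}
Choose $T$ with $\int_0^T\kk=9$. Choose $\ell>0$ such that
$N|V_p(x)-V_p(x')|\le\frac14$ whenever $|x-x'|\le\ell$. For
$\theta\in(0,1)$ put $\gamma:=1-\theta$ and $P_*:=\sqrt{1-\gamma^2}$. By
exponential decay there is $R=O(\log(1/\theta))$ such that $NV_p<P_*/2$
outside $[-R,R]$. We fix $\theta$ so small that
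\begin{equation}\label{theta}
 P_*<\tfrac14,\qquad 2\theta R<(\ell/T)\log2 .
\end{equation}

The function $\e^{\gamma s}|f(s)|$ attains its maximum. Translate the
maximum point to $0$ and normalize $f$, so that
\[
 f(s)=\e^{-\gamma s}y(s),\qquad |y|\le1=y(0).
\]
By \eqref{kest} and \eqref{scalar}, $y=g*(Py)+o(1)$, where
$g(s):=\pi^{-1}\e^{\gamma s}K_0(|s|)$ is integrable. Along a subsequence,
$y\to y_\infty$ locally uniformly. Since $V_p$ is uniformly continuous, we
may also assume that $P$ tends locally uniformly to a constant $P_\infty$.
Thus $y_\infty=P_\infty\,g*y_\infty$.

The Fourier transform of $g$ is $(1+(p+i\gamma)^2)^{-1/2}$. It can equal
$1/P_\infty$ for real $p$ only if $p=0$ and $P_\infty=P_*$. So the Fourier
transform of the bounded non-zero function $y_\infty$ is supported at the
origin, and we conclude that
\begin{equation}\label{blowup}
 y\to1,\qquad P\to P_*\qquad\text{locally uniformly.}
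\end{equation}

\smallskip\noindent\emph{Step 3: the contribution from the left is
positive.}
For $s\ge0$ let $F(s):=\int_{-\infty}^0\GG(s,s')P(s')f(s')\,\D s'$. Then
\[
 \e^sF(s)=\int_0^\infty(1+o(1))\,\kk_\kappa(s+t)\,P(-t)\,
 \e^{-\theta t}y(-t)\,\D t .
\]
By \eqref{blowup} and the monotonicity of $\kk_\kappa$, the part $t<1$ is
at least $\frac12P_*\kk_\kappa(s+1)$. The part $t>t_0$ is at most
$C\e^{-\theta t_0}\kk_\kappa(s+1)$ in modulus. For fixed $t_0$, the part
$1<t<t_0$ is positive when $\kappa$ is large. Taking $t_0$ large and using
\eqref{kest}, we obtain
\begin{equation}\label{left}
 \e^sF(s)\ge\frac1{C\kappa}\qquad(s\ge0).
\end{equation}
The same splitting shows that the part $s<0$ of the integral in
\eqref{ampl} is positive.

\smallskip\noindent\emph{Step 4: there is no deep well on the right.}
Let $s_1\in(0,\infty]$ be the first positive point where $P=\frac12$. On
bounded functions on $(0,s_1)$, the operator $\mathsf A$ with kernel
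$\GG(s,s')P(s')$ preserves positivity and has norm at most $\frac23$. On
this interval $f=f_L+f_R$, where
\[
 f_L:=(1-\mathsf A)^{-1}F\ge F,\qquad
 f_R:=(1-\mathsf A)^{-1}\int_{s_1}^\infty\GG(\cdot,s')P(s')f(s')\,\D s' .
\]
If $s_1=\infty$, then $f=f_L>0$ on $(0,\infty)$. The integral in
\eqref{ampl} is then positive, and we are done.

Suppose that $s_1<\infty$. Both $P(0)$ and $P(s_1)$ exceed $P_*/2$, so
$s_1\le2R\kappa$. Since $|f|\le\e^{-\gamma s}$, we have
$|f_R|\le C\e^{-\gamma s_1}$. Thus $\varphi(s):=\e^sf_L(s)$ satisfies
\begin{equation}\label{upper}
 \varphi(s_1)\le C\e^{\theta s_1}\le C\e^{2\theta R\kappa}.
\end{equation}
On the other hand, $P\ge\frac14$ on $[s_1-\ell\kappa,s_1]$. This interval
lies in $(0,\infty)$, because $P(0)<\frac14$. For
$s_1-\ell\kappa+T\le s\le s_1$, the inequality $f_L\ge\mathsf Af_L$ gives
\[
 \varphi(s)\ge\frac{1+o(1)}4\int_0^T\kk_\kappa(t)\,\varphi(s-t)\,\D t
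 \ge2\min_{[s-T,s]}\varphi .
\]
Iterating from \eqref{left} yields
$\varphi(s_1)\ge2^{\ell\kappa/T}/(C\kappa)$. By \eqref{theta}, this
contradicts \eqref{upper} for large $\kappa$.
\end{proof}

\subsection{From weak to strong coupling}

\begin{proof}[Proof of Theorem~\ref{Thm.main}]
Suppose that there are real $\epsilon_n\to0$, $\epsilon_n\neq0$, and real
poles $z_n\to\nu$ of $T_{V+\epsilon_nV_p}$. Then $z_n$ is an eigenvalue of
$H(\epsilon_n)$. By Lemma~\ref{Lem.ucp} the matrix in
Proposition~\ref{Prop.poles} is positive definite, so $z_n\ne\nu$ for large
$n$.

\smallskip\noindent\emph{Step 1: an analytic set.}
Let $\tilde K(z)$ be the operator with kernel
$w(x)\e^{-ik_0(x-y)}G(z;x-y)w(y)$. By \eqref{Gbound} it is an analytic
Hilbert--Schmidt family on $\C\setminus[\xi_0,\infty)$. It continues from
$\C_+$ to $\mathbb D$ if the disc is small. Let $Z$ be the set of pairs
$(z,\epsilon)$, $\epsilon\in\C$, for which there is a non-zero
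$\zeta\in\cH$ with
\[
 \zeta+w^{-2}(V+\epsilon V_p)\tilde K(z)\zeta=0,\qquad
 \int w\,(\zeta_++\zeta_-)\,\D x=0 .
\]
We consider $Z$ over the resolvent set $\mathcal R$ of $H_V$, which is
connected, and separately over $\mathbb D$. The two sets agree over
$\mathbb D\cap\C_+$. Each is an analytic set, being the locus where an
analytic family of Fredholm operators is not injective. In terms of
$h:=\e^{ik_0x}w\zeta$ and $u:=G(z)h$, the conditions read
\begin{equation}\label{Zcond}
 h=-(V+\epsilon V_p)u,\qquad \int\e^{-ik_0x}(h_++h_-)\,\D x=0 .
\end{equation}
By Lemma~\ref{Lem.rad}, $(z_n,\epsilon_n)\in Z$.

Let $(z,\epsilon)\in Z$ with $z\in\mathcal R$. By \eqref{Gbound},
$u=O(\e^{-x\Im k_0})$ on the whole line. Multiplication by the potential
gains a factor $\e^{-c|x|}$, and convolution with $G$ preserves exponential
bounds whose rate is smaller than $\Im k_0$ in modulus. Finitely many
iterations give $u=O(\e^{-|x|\Im k_0})$. In particular $u\in\cH$. Hence
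$\epsilon\ne0$, and $-1/\epsilon$ is an eigenvalue of the compact operator
\[
 \cK(z):=V_p^{1/2}\,(G_V(z))_{++}\,V_p^{1/2}.
\]
So the fibres of $Z$ over $\mathcal R$ are discrete and do not contain $0$.
It follows that $Z$ has dimension at most one.

Infinitely many of the points $(z_n,\epsilon_n)$ lie on one irreducible
curve of $Z$ through $(\nu,0)$. The function $z$ is not constant on this
curve, so by the open mapping theorem the curve has points over $\C_+$.
Thus the union $Z_1$ of the one-dimensional components of $Z$ over
$\mathcal R$ is not empty.

\smallskip\noindent\emph{Step 2: $Z_1$ reaches far negative energies.}
We use a classical argument from the theory of analytic multifunctions, cf.\
\cite[Chap.~VII]{Au}. For $z\in\mathcal R$ put
\[
 \varphi(z):=\max\{-\log|\epsilon|:(z,\epsilon)\in Z_1\},
\]
with $\varphi(z):=-\infty$ if the fibre is empty. This function is upper
semicontinuous, because $Z_1$ is closed and avoids $\epsilon=0$. Suppose
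that $\varphi(z_0)$ is attained at $\epsilon_0$. Near $(z_0,\epsilon_0)$,
$Z_1$ is the zero set of a Weierstrass polynomial in $\epsilon-\epsilon_0$.
The mean of $-\log|\epsilon|$ over its roots is harmonic in $z$, is at most
$\varphi$, and equals $\varphi$ at $z_0$. Hence $\varphi$ is subharmonic.

Since $\varphi\not\equiv-\infty$, the set $\{\varphi=-\infty\}$ is polar
and contains no segment \cite[Chap.~3]{Ra}. So there are points
$(z_*,\epsilon_*)\in Z_1$ with $z_*$ real and as negative as we wish.

\smallskip\noindent\emph{Step 3: a real branch.}
For $z=\xi_0-\kappa^2$ with $\kappa$ large, $G_V=(\mm-\alpha+V)^{-1}$,
where $\mm$ is the Fourier multiplier with eigenvalues $\mm_0,\mm_1$. From
\eqref{symbol} and $q\ge\kappa$ we get
\[
 \mm\ge\kappa,\qquad
 0\le-\partial_z\mm\le\frac{1+C/\kappa}{2\kappa^2}\,\mm,\qquad
 \mm\le(1+C/\kappa)(\mm-\alpha+V).
\]
Since $\partial_zG_V=G_V(-\partial_z\mm)G_V$, it follows that
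\begin{equation}\label{diffineq}
 \cK\ge0,\qquad 0\le\partial_z\cK\le\frac{1+C/\kappa}{2\kappa^2}\,\cK .
\end{equation}

Take $z_*$ in this region. By Rellich's theorem
\cite[Secs.~II.6, VII.3]{Ka}, the eigenvalues of $\cK(z)$ near
$-1/\epsilon_*>0$ are finitely many analytic functions of $z$ near $z_*$.
For one of them, $\lambda(z)$, the graph of $\epsilon(z):=-1/\lambda(z)$
lies in $Z_1$. By \eqref{diffineq} and the Feynman--Hellmann formula,
\[
 0\ge\frac{\D\log\lambda}{\D\kappa}\ge-\frac1\kappa-\frac C{\kappa^2}.
\]
So $\lambda$ cannot reach zero at a finite $\kappa$. By Rellich's theorem
again, it continues analytically along $(-\infty,z_*]$, and
$\lambda\ge1/(2N\kappa)$ for some $N$. By the identity theorem, the whole
graph of $\epsilon(z)$ stays in the analytic set $Z$.

We have obtained non-zero solutions of \eqref{Zcond} with $k_0=i\kappa$ and
$-2N\kappa\le\epsilon<0$, for all large $\kappa$. This contradicts
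Proposition~\ref{Prop.strong}.
\end{proof}

\begin{corollary}\label{Cor.count}
Let $V_\pm$ and $V_p$ be as in Theorem~\ref{Thm.main}. For all but
countably many $\epsilon\in\R$, the operator $H(\epsilon)$ has no
eigenvalue in $[\xi_0,\infty)$.
\end{corollary}
\begin{proof}
Consider the pairs $(\epsilon,\lambda)\in\R\times\cJ$ such that $\lambda$
is an eigenvalue of $H(\epsilon)$. By Theorem~\ref{Thm.main}, applied to
$V+\epsilon V_p$, each of them is isolated. Positive eigenvalues are
excluded by Lemma~\ref{Lem.ucp}. Finally, fix
$\lambda\in\{\xi_0,\xi_1,0\}$. Eigenfunctions with eigenvalue $\lambda$ and
different values of $\epsilon$ have orthogonal traces in the separable
space $L^2(|V_p|\D x)$. These traces are non-zero by Lemma~\ref{Lem.ucp},
so only countably many $\epsilon$ occur.
\end{proof}

\section{The width of the resonance}

In this section $V_+=V_-=V_0\in\cV$, and $\nu\in\cJ$ is a simple eigenvalue
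with real normalized eigenfunction $\omega$. We write $u:=I_+\omega$, and
$z(W)$ for the pole of $T_{V+W}$ near $\nu$.

\subsection{The golden rule to all orders}

For real $\lambda\ne\nu$ near $\nu$, \eqref{ImK} gives
\[
 S(\lambda):=\Im A(\lambda)=\Psi\Psi^*,\qquad \Psi:=(1+Kv)^{-1}B .
\]
The function $\Psi$ is meromorphic and is bounded for real $\lambda$ near
$\nu$, so it is analytic at $\nu$. It is injective, because
$(1+Kv)\Psi=B$. The kernel of $A$ is symmetric, so $S$ is a real operator.
Let $E:\C^d\to\cH$ be a real map with the same range as $S(\nu)$. We
replace $\Psi$ by $SE(E^*SE)^{-1/2}$, which amounts to multiplying it by an
analytic unitary matrix. Thus we may assume that $\Psi(\lambda)$ is real.

Let $\psi:\R\to\R^d$ be the $+$ component of $w^{-1}\Psi(\nu)$. Its entries
are the traces of the scattering states, and they are continuous.

\begin{lemma}\label{Lem.sign}
For every non-zero $e\in\R^d$, the function $u\,(e\cdot\psi)$ takes both
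signs.
\end{lemma}
\begin{proof}
The function $\varphi:=w^{-1}\Psi(\nu)e$ satisfies
$\varphi=\varphi_0-G(\nu)V\varphi$. Here the $+$ component of $\varphi_0$
is a non-zero combination of the waves $\e^{\pm ik_jx}$, $j$ open. At
either end of the line, $G(\nu)V\varphi$ is a combination of the outgoing
waves $\e^{ik_j|x|}$, up to $o(1)$. So it cannot cancel the incoming waves
of $\varphi_0$. At one end at least, $e\cdot\psi$ is therefore a non-zero
real trigonometric sum without constant term, up to $o(1)$. It changes sign
there infinitely often, whereas $u$ does not, by Lemma~\ref{Lem.tail}.
\end{proof}

\begin{theorem}[Width]\label{Thm.width}
There is a real-analytic map $\Phi$ from a neighbourhood of $0$ in $\cV$ to
$\R^d$, with $\Phi(0)=0$, such that
\begin{equation}\label{width}
 \Im z(W)=-|\Phi(W)|^2\big(1+O(\|W\|_\cV^2)\big).
\end{equation}
Its derivative $\Phi'(0)W=\int Wu\,\psi\,\D x$ is surjective.
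\end{theorem}
\begin{proof}
Let $X(z):=\frac12(A(z)+A(\bar z)^*)$, $t:=(1+bX)^{-1}b$ and
$M_r:=\Omega^Tt\,\Omega$, where $T$ denotes the transpose. By the implicit
function theorem, the equation $\lambda=\nu+M_r(\lambda,W)$ has a real
solution $\lambda(W)$, analytic in $W$. Evaluating at $z=\lambda(W)$, we
set
\[
 \Phi(W):=\Psi^Tt\,\Omega,\qquad Y:=\Psi^Tt\,\Psi .
\]
The matrix $Y$ is real, symmetric and of size $O(\|W\|_\cV)$. Since
$A=X+i\Psi\Psi^T$, the resolvent identity gives
\[
 M(\lambda,W)-M_r(\lambda,W)=-i\,\Phi^T(1+iY)^{-1}\Phi=:\Delta .
\]
Now $z=\nu+M(z,W)$ and $\partial_zM=O(\|W\|_\cV^2)$. Therefore
$z-\lambda=\Delta\,(1+O(\|W\|_\cV^2))$. As $|\Delta|\le|\Phi|^2$ and
$\Im\Delta=-\Phi^T(1+Y^2)^{-1}\Phi$, we obtain \eqref{width}. The formula
for $\Phi'(0)$ is immediate, and surjectivity follows from
Lemma~\ref{Lem.sign}.
\end{proof}

\begin{remark}
The perturbations which preserve the eigenvalue thus form an analytic
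manifold $\Phi^{-1}(0)$ of codimension $d$. This is the analogue for our
model of the theorem of \cite{AHM}, and Lemma~\ref{Lem.sign} supplies the
non-degeneracy assumed there. In \eqref{KKexp} we have
$\Gamma_i=-|\int V_pu\,\psi|^2$, which vanishes on a subspace of
codimension two. For a given $V_p$, either $\Im z(\epsilon V_p)\equiv0$ or
it vanishes to a finite even order at $\epsilon=0$. We show next that all
these possibilities occur.
\end{remark}

\subsection{Widths of arbitrary order}

\begin{theorem}[All even orders]\label{Thm.orders}
For every integer $n\ge1$ there are a non-negative $V_p\in C_0^\infty(\R)$
and $\gamma>0$ such that
$\Im z(\epsilon V_p)=-\gamma\epsilon^{2n}+O(\epsilon^{2n+1})$.
\end{theorem}
\begin{proof}
We use narrow bumps, scaled as in the approximation of planar point
interactions \cite[Chap.~I.5]{AGHH}.

\smallskip\noindent\emph{Step 1.}
For $x\in\R$ and $t\in(0,1)$ let
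$\Theta(x,t):=\big(t^ju(x)\psi(x)\big)_{j=1}^n\in\R^{dn}$. Suppose that
$\sum_jt^j\,u(x)\,e_j\cdot\psi(x)\ge0$ for all $x$ and $t$. By
Lemma~\ref{Lem.sign}, $\sum_jt^je_j=0$ for all $t$, so all $e_j$ vanish.
The vectors $\Theta(x,t)$ thus lie in no closed half-space through the
origin. Hence there are finitely many pairs $(x_i,t_i)$ such that every
vector of $\R^{dn}$ equals $\sum_i\beta_i\Theta(x_i,t_i)$ with all
$\beta_i>0$. This property is stable under small changes of the pairs, so
we may take the $x_i$ distinct.

\smallskip\noindent\emph{Step 2.}
Fix $0\le\chi\in C_0^\infty(\R)$ with integral one. For large $L$ put
\[
 W:=\frac{2\pi}L\sum_i\beta_it_i\chi_i,\qquad
 \chi_i(x):=\delta_i^{-1}\chi\big((x-x_i)/\delta_i\big),\qquad
 \delta_i:=\e^{-L/\beta_i}.
\]
The identity $T_V-K=-KvK+KvT_VvK$ and \eqref{local} show that $T_V-K$ has a
continuous kernel. By Cauchy's formula in $z$, the same is true of $A-K$.
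So the $++$ entry $\tilde X$ of $w^{-1}Xw^{-1}$ has the kernel
$-\frac1{2\pi}\log|x-y|$ plus a locally bounded term, uniformly for $z$
near $\nu$. Consequently, in Hilbert--Schmidt norm,
\[
 W^{1/2}\tilde X\,W^{1/2}=\sum_it_i\Pi_i+O(1/L),
\]
where $\Pi_i$ is the orthogonal projection onto $\chi_i^{1/2}$.

For the perturbation $\epsilon W$, the $++$ entry of $wtw$ is
$\epsilon W^{1/2}(1+\epsilon W^{1/2}\tilde XW^{1/2})^{-1}W^{1/2}$. This
expression is analytic in the complex disc $|\epsilon|\le\frac12$. There
$M_r=O(1/L)$, so $\lambda(\epsilon W)$ continues analytically to the disc
and equals $\nu+O(1/L)$. It follows that
\[
 \frac L{2\pi}\,\Phi(\epsilon W)\ \longrightarrow\
 \sum_i\beta_i\,\frac{\epsilon t_i}{1+\epsilon t_i}\,u(x_i)\psi(x_i)
 \qquad(L\to\infty),
\]
uniformly for $|\epsilon|\le\frac12$ and locally uniformly in the
$\beta_i>0$.

\smallskip\noindent\emph{Step 3.}
Up to alternating signs, the first $n$ Taylor coefficients of the left-hand
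side form a continuous function of $\beta$ which converges locally
uniformly to $\sum_i\beta_i\Theta(x_i,t_i)$. Fix a non-zero $e\in\R^d$. By
Step~1, the limit is a surjective linear map which takes the value
$(0,\dots,0,e)$ at a point with all $\beta_i>0$. By Brouwer's theorem, this
value is also attained for large finite $L$. For the corresponding
$V_p:=W$, the function $\Phi(\epsilon V_p)$ vanishes exactly to order $n$.
It remains to apply \eqref{width}.
\end{proof}

\section{An eigenvalue which survives the broken symmetry}

\begin{theorem}[Persistence]\label{Thm.counter}
Let $\alpha,a>0$ and $\nu\in(\xi_0,\mu_0)$. There exist an even bounded
function $V_0$ and an odd continuous function $V_p\not\equiv0$, both of
compact support, such that $\nu$ is a simple eigenvalue of $H_{V_0,V_0}$
and an eigenvalue of $H_{V_0+\epsilon V_p,V_0}$ for every $\epsilon\in\R$.
\end{theorem}

The eigenfunction will be $\omega+\epsilon\omega'$, where
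\begin{equation}\label{chain}
 (H_V-\nu)\omega=0,\qquad
 (H_V-\nu)\omega'=-I_+^*V_pI_+\omega,\qquad V_pI_+\omega'=0 .
\end{equation}
We first solve these equations in the limit of a very small support, where
the two lines decouple, and then apply the implicit function theorem.

\subsection{The limiting problem}

All functions here are real. Let
$\Lambda h(x):=-\frac1{2\pi}\int\log|x-y|\,h(y)\,\D y$. The form
$(h,\Lambda h)$ is positive on non-zero, compactly supported functions of
mean zero in $L^p$, $p>1$. Let $0<r\le\frac12$, $E:=[-r,r]$ and
$\tau(x):=\sqrt{x^2-r^2}$.

We recall the classical balayage onto $E$. The function $\tau$ maps the
right half-plane slit along $[0,r]$ conformally onto the right half-plane.
So, for an odd bounded $h$ with compact support disjoint from $E$,
\begin{equation}\label{bal}
 \Lambda(h+\sigma[h])(x)=
 \begin{cases}
 0,&x\in E,\\[2pt]
 \displaystyle\frac1{2\pi}\int_r^\infty
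 \log\Big|\frac{\tau(x)+\tau(y)}{\tau(x)-\tau(y)}\Big|\,h(y)\,\D y,&x>r .
 \end{cases}
\end{equation}
Here $\sigma[h]$ is supported in $E$. It is read off from the normal
derivative on the slit:
\[
 \sigma[h](x)=-\frac{2x}{\pi\sqrt{r^2-x^2}}
 \int_r^\infty\frac{\tau(y)h(y)}{y^2-x^2}\,\D y .
\]
We have $\sigma[h]\ne0$ if $h\ne0$, by analyticity of the integral in $x$.
The function $\sigma[h]$ is bounded if and only if
$\int_r^\infty h/\tau=0$. In that case it is $\sqrt{r^2-x^2}$ times a
smooth odd function. The behaviour of \eqref{bal} at infinity gives
\begin{equation}\label{dipole}
 \int_\R x\,(h+\sigma[h])\,\D x=2\int_r^\infty\tau h\,\D x .
\end{equation}

Take $(y_1,y_2,y_3):=(1,2,4)$ and $(q_1,q_2,q_3):=(2,-5,2)$, so that
$\sum q_iy_i=\sum q_i/y_i=0$. For small $\delta>0$ define
\[
 J_i:=\{x>r:\ y_i\le\tau(x)\le(1+\delta)y_i\},\qquad
 S:=\bigcup_i(J_i\cup-J_i).
\]
Let $h_i$ be the odd function equal to $q_i\tau'/(\delta y_i)$ on $J_i$ and
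to zero elsewhere on $(0,\infty)$. Put
\[
 h^0:=h_1+h_2+h_3,\qquad \sigma^0:=\sigma[h^0],\qquad
 f^0:=\Lambda(h^0+\sigma^0).
\]
Then $\sigma^0$ is bounded and non-zero, $f^0=0$ on $E$, and
$\int x(h^0+\sigma^0)=0$. On $J_i$ we have
$f^0=\frac{q_i}{2\pi}\log(1/\delta)+O(1)$. Hence
\[
 U^0:=h^0/f^0\asymp\frac1{\delta\log(1/\delta)}\qquad\text{on }S
\]
is even and positive. We now extend it to $E$. Let $\eta_E:=1_E/(2r)$.

\begin{lemma}\label{Lem.model}
One can choose $\delta$ and $r$ so that the following holds.
\begin{enumerate}
\item[(i)] For even $\varphi\in L^2(S)$ and $s\in\R$, the system
$\eta=U^0(\gamma+\Lambda\eta+\varphi)$ on $S$, $\int\eta=s$, has a unique
solution with $\eta\in L^2(S)$ even and $\gamma\in\R$.
\item[(ii)] Let $(\eta^0,\gamma^0)$ be the solution for
$\varphi=\Lambda\eta_E$ and $s=-1$. Then
$u^0:=\gamma^0+\Lambda(\eta^0+\eta_E)$ is positive on $E$, and
$\gamma^0\ne0$.
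\end{enumerate}
Define $U^0:=\eta_E/u^0$ on $E$. Then, moreover:
\begin{enumerate}
\item[(iii)] The operator $1-U^0\Lambda$ is invertible on the odd functions
in $L^2(S\cup E)$.
\item[(iv)] The even solutions of $\zeta=U^0(\gamma+\Lambda\zeta)$ on
$S\cup E$, $\int\zeta=0$, are the multiples of $(\eta^0+\eta_E,\gamma^0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the form $Q[\eta]:=\int\eta^2/U^0-(\eta,\Lambda\eta)$. We use the
following elementary fact. If a form is negative definite on a subspace of
dimension $n$ and positive definite on a subspace of codimension $n'$, then
its kernel has dimension at most $n'-n$.

\smallskip\noindent\emph{Step 1: negative directions.}
Let $a_{ij}:=(h_i,\Lambda(h_j+\sigma[h_j]))$. By \eqref{bal} these numbers
do not depend on $r$, and as $\delta\to0$,
\[
 a_{12},\,a_{23}\to-\tfrac{10}\pi\log3,\qquad
 a_{13}\to\tfrac4\pi\log\tfrac53 .
\]
For $\eta=\sum t_ih_i\neq0$, the identity $h_i/U^0=f^0$ on $\pm J_i$ gives
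\[
 Q[\eta]=\sum_{i<j}a_{ij}(t_i-t_j)^2-(\sigma[\eta],\Lambda\sigma[\eta])<0
\]
for small $\delta$, because $(t_1-t_3)^2\le2(t_1-t_2)^2+2(t_2-t_3)^2$. So
$Q$ is negative on a three-dimensional space of odd functions.

Now let $\sum t_iq_i=0$, and extend $\eta|_{(0,\infty)}$ evenly instead of
oddly. This changes $Q$ by
\[
 \frac2\pi\iint_{x,y>0}\log(x+y)\,\eta(x)\eta(y)\,\D x\,\D y
 =-\frac2\pi\int_0^\infty
 \Big(\int_0^\infty\e^{-px}\eta\,\D x\Big)^2\frac{\D p}p\le0 .
\]
So $Q$ is negative on a two-dimensional space of even functions of mean
zero on $S$.

\smallskip\noindent\emph{Step 2: positive directions.}
Let $\eta$ have mean zero on each of the seven intervals $J$ that make up
$S\cup E$. Then
\begin{equation}\label{meanzero}
 |(\eta,\Lambda\eta)|\le C\sum_J|J|\,\|\eta\|_{L^2(J)}^2
\end{equation}
with an absolute constant. Indeed, on $J\times J$ the kernel may be
replaced by $-\frac1{2\pi}\log(|x-y|/|J|)$, and between different intervals
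it is bounded. Fix $\delta$ so small that $1/U^0\ge2C|J|$ on the six
intervals of $S$, for all $r\le\frac12$. On the even functions of mean zero
on $S$, the form $Q$ is then positive on a subspace of codimension two. By
Step~1 it is non-degenerate there, and the Fredholm alternative gives (i).

\smallskip\noindent\emph{Step 3: the choice of $r$.}
For even functions on $S$, the kernel of $\Lambda$ on the half-line is
$-\frac1{2\pi}\log|\tau(x)^2-\tau(y)^2|$. The measure $U^0\D x$, expressed
in the variable $\tau$, does not depend on $r$ either. So the system in (i)
is independent of $r$ in that variable, and $\eta^0$ and $\gamma^0$ stay
bounded as $r\to0$. Therefore $u^0=\frac1{2\pi}\log(1/r)+O(1)$ on $E$. For
small $r$ we get $u^0>0$ and $1/U^0\ge2C|E|$ on $E$.

Let $(\chi,\gamma')$ be the solution in (i) with $\varphi=0$ and $s=1$.
Pairing the equation for $\chi$ with $\eta^0$, and vice versa, gives
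$\gamma^0=-(\eta_E,\gamma'+\Lambda\chi)$. On $E$ we have
$\gamma'+\Lambda\chi=\Xi(r^2-x^2)$, where
\[
 \Xi(s):=\gamma'-\frac1{2\pi}\int_r^\infty\log(\tau^2+s)\,\chi\,\D x .
\]
The function $\Xi$ is independent of $r$, analytic near $0$, and not
constant, since $\chi\ne0$. So it has one sign on $(0,r^2]$ for small $r$,
and (ii) follows.

Finally, by \eqref{meanzero}, $Q$ is positive on a subspace of codimension
three among the odd functions on $S\cup E$. The same is true among the even
functions of mean zero. By Step~1 its kernel is trivial in the first case
and at most one-dimensional in the second. This proves (iii) and (iv).
\end{proof}

\subsection{Return to the two lines}

\begin{proof}[Proof of Theorem~\ref{Thm.counter}]
Only the index $j=0$ is open at $\nu$. We shrink the configuration of
Lemma~\ref{Lem.model} by a factor $\ell\to0$. By \eqref{local},
\[
 \Re G_j(\nu;\ell x)=-\frac1{2\pi}\log|x|+L_j+n_j(x),\qquad
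 L_j=\frac1{2\pi}\log\frac1\ell+O(1),
\]
where $n_j(x):=\Re\,(r_j(\nu;\ell x)-r_j(\nu;0))$. The operator $N_j$ of
convolution with $n_j$ has norm $O(\ell)$ from $L^2$ to $W^{2,2}$ on any
fixed bounded interval. Put $N_\pm:=\frac12(N_0\pm N_1)$.

\smallskip\noindent\emph{Step 1: the equations.}
Write $x=r\cos\vartheta$ on $E$. Let $\mathcal S$ be the space of functions
$\sum_{n\ge1}s_n\sin2n\vartheta$, and $\mathcal C$ the space of functions
$\sum_{n\ge0}s_n\cos2n\vartheta$, in both cases with
$\sum(1+n^2)s_n^2<\infty$. Elements of $\mathcal S$ are odd and continuous,
and vanish at $\pm r$. We have $\sigma^0\in\mathcal S$, and $\mathcal C$
contains the even functions in $W^{1,2}(E)$. The classical formula for the
Hilbert transform of Chebyshev polynomials reads
$(\Lambda\sin2n\vartheta)'=-\frac12\cos2n\vartheta$ on $E$. So
$\sigma\mapsto(\Lambda\sigma)'$ is a Fredholm operator of index $-1$ from
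$\mathcal S$ to $\mathcal C$.

The unknowns are $t_1,t_3,\gamma\in\R$, a function $\sigma\in\mathcal S$,
an odd $h_-\in L^2(S\cup E)$ and an even $\eta\in L^2(S)$. Put
$h:=t_1h_1+h_2+t_3h_3$, $h_+:=h+\sigma$, and
\begin{gather*}
 f:=(\Lambda+N_+)h_++N_-h_-,\qquad g:=N_-h_++(\Lambda+N_+)h_-,\\
 u:=\gamma+(\Lambda+N_1)(\eta+\eta_E),\qquad
 U:=h/f\ \text{ on }S,\qquad U:=\eta_E/u\ \text{ on }E .
\end{gather*}
We require that
\begin{gather}
 h_-=Ug\quad\text{on }S\cup E,\label{E1}\\
 f'=0\quad\text{on }E,\qquad
 \int(h_++h_-)\,\frac{\sin k_0\ell x}{k_0\ell}\,\D x=0,\label{E2}\\
 \eta=Uu\quad\text{on }S,\qquad \int(\eta+\eta_E)\,\D x=\gamma/L_1 .\label{E3}
\end{gather}
At $\ell=0$ we interpret $N_j$ and $1/L_1$ as $0$, and the sine quotient as
$x$. The system then has the solution $t_1=t_3=1$, $\sigma=\sigma^0$,
$h_-=0$, $\eta=\eta^0$, $\gamma=\gamma^0$, with $U=U^0$. The functions $f$
and $u$ lie in $W^{1,2}_{\rm loc}$. Near this solution they stay away from
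zero on $S$ and $E$, respectively. So the system is $C^1$ in the unknowns
there, and it converges in $C^1$ as $\ell\to0$.

\smallskip\noindent\emph{Step 2: the linearization at $\ell=0$.}
It is triangular. Since $g=0$ at the solution, \eqref{E1} linearizes to
$1-U^0\Lambda$ acting on $h_-$. This is invertible by
Lemma~\ref{Lem.model}(iii).

Given $h_-$, the equations \eqref{E2} are affine in $(t_1,t_3,\sigma)$,
with values in $\mathcal C\times\R$. Their linear part has index
$-1+2-1=0$. Let $(\dot t_1,\dot t_3,\dot\sigma)$ lie in its kernel, and put
$\dot h:=\dot t_1h_1+\dot t_3h_3$. By oddness,
$\Lambda(\dot h+\dot\sigma)=0$ on $E$. The positivity of $\Lambda$ gives
$\dot\sigma=\sigma[\dot h]$. Boundedness of $\dot\sigma$ and \eqref{dipole}
then yield
\[
 \dot t_1q_1/y_1+\dot t_3q_3/y_3=0,\qquad \dot t_1q_1y_1+\dot t_3q_3y_3=0 .
\]
So the kernel is trivial, and this block is invertible.

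The remaining block, which is \eqref{E3} as an equation for
$(\eta,\gamma)$, is invertible by Lemma~\ref{Lem.model}(i). The implicit
function theorem thus gives a solution for all small $\ell>0$, converging
to the one above. In particular $\sigma\ne0$ and $u>0$ on $E$. The function
$U$ is even and tends to $U^0$ uniformly.

\smallskip\noindent\emph{Step 3: the eigenfunctions.}
For a function $F$ write $F^\ell(x):=\ell^{-1}F(x/\ell)$. Extend $U$ and
$\sigma/u$ by zero, and define
\[
 V_0:=-U^\ell,\qquad V_p:=-(\sigma/u)^\ell .
\]
Apply Lemma~\ref{Lem.rad} to the source $(\zeta^\ell,-\zeta^\ell)$, where
$\zeta:=\eta+\eta_E$. Condition \eqref{norad} is trivially satisfied. By
\eqref{E3} the solution $\omega$ has the traces $\pm u(x/\ell)$, and
$\zeta=Uu$. Hence $(H_V-\nu)\omega=0$.

Next apply the lemma to the odd source $(h_+^\ell,h_-^\ell)$, which
satisfies \eqref{norad} by \eqref{E2}. The solution $\omega'$ has the
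traces $f(x/\ell)$ and $g(x/\ell)$. Since $f$ is odd, \eqref{E2} gives
$f=0$ on $E$. So $h_+=Uf+\sigma$ and $h_-=Ug$, and \eqref{chain} holds. It
follows that $(H(\epsilon)-\nu)(\omega+\epsilon\omega')=0$ for every
$\epsilon$. This function is not zero, because $\omega\ne0$ is even in
$x_1$ and $\omega'$ is odd in $x_1$.

\smallskip\noindent\emph{Step 4: simplicity.}
It suffices to consider eigenfunctions of $H_V$ with definite parities in
$x_1$ and $x_2$. The rescaled source $\zeta$ of such a function on
$\Sigma_+$ satisfies
\[
 \zeta=U\big(\gamma+(\Lambda+N_j)\zeta\big),\qquad
 \gamma=L_j\int\zeta\,\D x,
\]
where $(-1)^j$ is the parity in $x_2$. Let $\ell$ be small. If $\zeta$ is
odd, then $\zeta=0$ by Lemma~\ref{Lem.model}(iii). If $\zeta$ is even and
$j=1$, the solutions form a space of dimension at most one, by (iv) and the
upper semicontinuity of kernels of Fredholm operators.

If $\zeta$ is even and $j=0$, then \eqref{norad} gives
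$\int\zeta=O(\ell^2)\|\zeta\|$, so $\gamma=o(1)\|\zeta\|$. By (iv) and
$\gamma^0\neq0$, the Fredholm operator
$\zeta\mapsto(\zeta-U^0\Lambda\zeta,\int\zeta)$ is injective on even
functions, and hence bounded below. Therefore $\zeta=0$.
\end{proof}

\begin{remark}
Since $V_0$ is even and $V_p$ is odd, $H(\epsilon)$ with $\epsilon\ne0$
commutes neither with the reflections in the two axes nor with their
product. The pole in \eqref{KKexp} is nevertheless $z(\epsilon)\equiv\nu$.
The construction also provides embedded eigenvalues when $\alpha a\le1$, a
case not covered by \cite[Cor.~4.6]{KK}.
\end{remark}

\end{document}
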